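\documentclass[10pt,twoside]{amsart}
\usepackage{amssymb,amsmath,bbm,mathrsfs,a4wide}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\GG}{\mathbb G_m}
\newcommand{\E}{\mathbb E}
\newcommand{\BB}{\mathbb B}
\newcommand{\un}{\mathbbm 1}
\newcommand{\sA}{\mathscr A}
\newcommand{\sC}{\mathscr C}
\newcommand{\sD}{\mathscr D}
\newcommand{\sH}{\mathscr H}
\newcommand{\sL}{\mathscr L}
\newcommand{\DM}{\mathrm{DM}}
\newcommand{\RigDA}{\mathrm{RigDA}}
\newcommand{\An}{\mathrm{An}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\syn}{\mathrm{syn}}
\newcommand{\pur}{\mathrm{pur}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\FdR}{\mathrm{FdR}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\spe}{\mathrm{sp}}
\DeclareMathOperator{\Der}{D}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\uHom}{\underline{Hom}}
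\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{thmi}{Theorem}
\renewcommand{\thethmi}{\Alph{thmi}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{num}[thm]{}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{thm}

\title{Rigid syntomic coefficients with absolute purity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We represent Besser's rigid syntomic cohomology by a ring object in a six functors formalism which satisfies absolute purity, constructibility and Grothendieck duality, and whose morphism groups are finite dimensional. D\'eglise and Mazzari expected these three properties for the modules over their rigid syntomic ring spectrum. We show that all three fail for those modules, and that no ring spectrum with finite dimensional cohomology and nonzero de Rham realization is absolutely pure. Our construction rests on a general criterion, valid over any base, in which a lax monoidal functor replaces the ring spectrum. The unit object of the new formalism computes Besser's cohomology of a smooth scheme exactly when the specialization map of that scheme is bijective.
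\end{abstract}

\maketitle

\section*{Introduction}

Deligne--Beilinson cohomology, the target of Beilinson's regulator, comes with a theory of coefficients: Saito's mixed Hodge modules. One would like the same for its $p$-adic counterpart. Let $K$ be a finite extension of $\QQ_p$, with ring of integers $R$ and residue field $k$. For a smooth $R$-scheme $X$, Besser \cite{Bes} defined the rigid syntomic cohomology $H^n_\syn(X,m)$. It glues the Frobenius of rigid cohomology to the Hodge filtration of de Rham cohomology along the specialization map
$$
\spe:H^*_\dR(X_K)\rightarrow H^*_\rig(X_k/K).
$$

D\'eglise and Mazzari \cite{DM} gave a criterion for a cohomology to be represented by a ring spectrum in the category $\DM$ of Beilinson motives. They deduced that $H^*_\syn$ is represented by a ring spectrum $\E_\syn$ over $R$. The modules over its pullbacks, called rigid syntomic modules, carry the six operations. Three expected properties were left open \cite[Rem.~3.8.4]{DM}: absolute purity, the stability of constructible objects under the six operations, and Grothendieck duality.

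The closest later work takes place over a field. Nekov\'a\v r and Nizio\l{} \cite{NN} defined syntomic cohomology for all $K$-varieties, and D\'eglise and Nizio\l{} \cite{DN} studied the modules over its ring spectrum. For varieties over a field the three properties pass from motives to modules, because constructible motives over a field are dualizable; see \cite[\S 17.2]{CD}, \cite{Drew}, \cite{Tub}. This argument is not available over $R$. The recent six functors formalisms of Kipp \cite{Kipp} and Hauck \cite{Hauck} concern other syntomic theories, those of $p$-adic formal schemes and of rigid analytic spaces.

Our main result strengthens the representability theorem of \cite{DM}: the representing ring now lives in a formalism which has all three properties. We write $a$ for structural morphisms.

\begin{thmi}[cf. Section \ref{sec:syn}]\label{thmA}
There is a $\QQ_p$-linear six functors formalism $\sD$ on noetherian finite dimensional $R$-schemes, with a realization $r:\DM\to\sD$ commuting with the six operations,\footnote{For $\uHom(M,N)$ we assume that $M$ is constructible.} which has the following properties. Put $H^n_\pur(X,m)=\Hom_{\sD(X)}(\un,\un(m)[n])$.
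\begin{enumerate}
\item \emph{Purity, constructibility, duality}. -- Absolute purity holds for all closed immersions of regular schemes. Over quasi-excellent schemes, constructible objects are stable under the six operations and h-descent holds. If $X/R$ is separated of finite type, $a^!\un$ is dualizing.
\item \emph{Finiteness}. -- If $X/R$ is of finite type, the morphisms between two constructible objects of $\sD(X)$ form a finite dimensional $\QQ_p$-vector space.
\item \emph{Representability}. -- There is a ring $\BB$ in $\sD(R)$ such that, for every smooth $X/R$,
$$H^n_\syn(X,m)\simeq\Hom_{\sD(X)}(\un,a^*\BB(m)[n]).$$
The right adjoint of $r$ sends $\BB$ to $\E_\syn$.
\item \emph{Comparison}. -- For $X/R$ smooth, the map $H^*_\pur(X,*)\to H^*_\syn(X,*)$ given by the unit of $\BB$ is bijective if and only if $\spe$ is bijective for $X$. This is the case when $X$ is proper.
\item \emph{Proper schemes}. -- For every proper $X/R$, with arbitrary singularities, there is a fiber sequence
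$$
\big(R\Gamma_\dR(X_K)/F^m\big)[-1]\rightarrow R\Gamma_\pur(X,m)\rightarrow R\Gamma_\rig(X_k)^{\phi=p^m}.
$$
\item \emph{Fibers}. -- Over $k$-schemes, $\sD$ is the category of modules over the absolute rigid spectrum of \cite{DM}. For a $K$-variety $Y$ with motivic Hyodo--Kato complex $\psi(Y)$,
$$
R\Gamma_\pur(Y,m)=\fib\big([\psi(Y)^{G_K}]^{N=0,\,\phi=p^m}\rightarrow R\Gamma_\dR(Y)/F^m\big).
$$
\end{enumerate}
\end{thmi}

One would prefer to have $\BB=\un$, and to obtain $\sD$ as the modules over a ring spectrum. Each of these wishes is impossible. Let $i:\Spec k\to\Spec R$ and $j:\Spec K\to\Spec R$ be the immersions.

\begin{thmi}[cf. Section \ref{sec:obs}]\label{thmB}
\leavevmode
\begin{enumerate}
\item In no six functors formalism with absolute purity does the unit object compute $H^*_\syn$ on all smooth $R$-schemes.
\item For the rigid syntomic modules of \cite{DM}, absolute purity, constructibility and duality all fail, already over $\Spec R$.
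\item Let $E$ be any ring spectrum over $R$ such that $j^*E$ has nonzero de Rham realization. Suppose that the $E$-cohomology groups of $\Spec R$ and $\Spec K$ are finite dimensional over some field of coefficients. Then $E$-modules do not satisfy absolute purity.
\end{enumerate}
\end{thmi}

We therefore need a criterion which does not go through modules over a ring spectrum.

\begin{thmi}[cf. Th.~\ref{thm:criterion}]\label{thmC}
Let $S$ be a noetherian finite dimensional scheme and $\Gamma$ a colimit preserving lax monoidal functor from $\DM(S)$ to spectra. There is a six functors formalism $\sD$ over $S$, generated by the image of a realization $r:\DM\to\sD$ which commutes with the six operations, such that
$$
\map(rM,rN)=\Gamma\big(a_*\uHom(M,N)\big)
$$
for $M$ constructible. It inherits absolute purity, constructibility and duality from $\DM$.
\end{thmi}

The idea is to regard $\Gamma$ as a ring in the ind-completion of the \emph{opposite} of the category of constructible motives, and to take modules there. The theorem applies to every ring spectrum produced by the criterion of \cite{DM}, with no further hypothesis (Cor.~\ref{cor:ring}).

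For Theorem \ref{thmA} we build $\Gamma$ from the rigid and de Rham ring spectra of \cite{DM}, using the transpose of $\spe$. This uses the $p$-adic Hodge complexes of Bannai \cite{Ban} and of Chiarellotto--Ciccioni--Mazzari \cite{CCM}; the latter authors used cospecialization to treat compact supports. The construction of $\psi$ by nearby cycles is due to Ayoub \cite{Ay1} and Binda--Gallauer--Vezzani \cite{BGV}. The phenomenon behind Theorem \ref{thmB}, that $i^*j_*$ turns a Weil cohomology into one with a very large coefficient ring, goes back to Ayoub \cite{Ay2}.

Two things are not proved here. The formula in Theorem \ref{thmA}(6) is the one which defines the cohomology of \cite{NN}, with the motivic Hyodo--Kato complex in place of Beilinson's. We do not compare the two Hyodo--Kato isomorphisms, so we do not claim to identify the two cohomologies. Nor do we construct a t-structure on $\sD$.

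\section{Motivic categories}

Schemes are noetherian of finite dimension, and smooth morphisms are separated of finite type. Categories are $\infty$-categories, monoidal means symmetric monoidal, and a ring is a commutative algebra. We write $\map$ for mapping spectra and $\Hom$ for their $\pi_0$. Quotients and eigenspaces of complexes are taken in the derived sense.

\subsection{Recollections}

\begin{num}\label{num:axioms}
A \emph{motivic category} over $S$ is a contravariant functor $\sD$ from $S$-schemes to presentable stable monoidal categories which satisfies the following axioms \cite[2.4.45]{CD}.
\begin{itemize}
\item For $f$ smooth, $f^*$ has a left adjoint $f_\sharp$ satisfying base change and the projection formula.
\item If $q$ is the projection of an affine line, $q_\sharp q^*\to 1$ is invertible. The Tate object $\un(1)$ is invertible.
\item $\sD(\varnothing)=0$. For a closed immersion $i$ with open complement $j$, the map $i^*i_*\to1$ is invertible and $j_\sharp j^*\to1\to i_*i^*$ is a cofiber sequence.
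\end{itemize}
Such a category carries the six operations (\cite{Ay1}, \cite[2.4.50]{CD}). This is what we mean by a six functors formalism. A morphism of motivic categories is a colimit preserving monoidal transformation which commutes with the functors $f_\sharp$.

Compact objects will be called \emph{constructible}. A constructible object $\omega$ is \emph{dualizing} if $\uHom(-,\omega)$ preserves constructible objects and biduality holds for them.
\end{num}

\begin{num}\label{num:DM}
Let $\DM$ be the motivic category of Beilinson motives and $\DM^c$ its constructible part. Each $\DM(X)$ is compactly generated. Constructible objects include $\un$ and are stable under $\otimes$, $f^*$, $f_\sharp$ and $f_!$. We use the following theorems of \cite{CD}.
\begin{enumerate}
\item[(a)] \emph{Absolute purity} (14.4.1). -- For a closed immersion $i$ of regular schemes, of pure codimension $d$, one has $i^!\un\simeq\un(-d)[-2d]$.
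\item[(b)] \emph{Constructibility} (15.2.1). -- Over quasi-excellent schemes, constructible objects are stable under $\uHom$, under $f_*$ for $f$ of finite type, and under $f^!$.
\item[(c)] \emph{Duality} (15.2.4). -- If $a:X\to T$ is separated of finite type, with $T$ regular excellent of dimension at most $2$, then $a^!\un$ is dualizing.
\item[(d)] \emph{Separation} (14.3.3). -- If $f$ is surjective of finite type, $f^*$ is conservative.
\end{enumerate}
Over a field, constructible motives are moreover dualizable. Over any base we put $M^\vee=\uHom(M,\un)$. A \emph{ring spectrum} over $S$ is a ring in $\DM(S)$.
\end{num}

\subsection{Modules over a lax monoidal functor}

\begin{num}
Let $\sC$ be a small idempotent complete stable category. Put $P(\sC)=\Ind(\sC^\op)$. This is the category of exact functors $\sC\to\Sp$, or equivalently of colimit preserving functors $\Ind(\sC)\to\Sp$. An object $M\in\sC$ gives $yM=\map(M,-)\in P(\sC)$.

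An exact functor $G:\sC\to\sC'$ extends to ind-objects. The extension has a right adjoint $H$, which preserves colimits. Also, $G$ induces a functor $P(G)$, left adjoint to restriction along $G$, with $P(G)yM=yGM$. For $F\in P(\sC)$ and $N\in\Ind(\sC')$, the composite
\begin{equation}\label{eq:kan}
F(HN)\rightarrow (P(G)F)(GHN)\rightarrow (P(G)F)(N)
\end{equation}
of the unit for $P(G)$ and the counit for $G$ is invertible. Indeed both ends commute with colimits in $F$, and for $F=yM$ this is the adjunction isomorphism.
\end{num}

\begin{num}\label{num:CGamma}
Fix such a category $\sC_0$, with a monoidal structure exact in each variable, and a lax monoidal exact functor $\Gamma:\sC_0\to\Sp$. Then $\Gamma$ is a ring in $P(\sC_0)$ for the Day convolution \cite{Gla}. If $\sC$ is a $\sC_0$-module, $P(\sC)$ is a $P(\sC_0)$-module. Let $\sC_\Gamma$ be the \emph{opposite} of the category of compact $\Gamma$-modules in $P(\sC)$, and define
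$$
r:\sC\rightarrow\sC_\Gamma,\qquad M\mapsto\Gamma\otimes yM .
$$
The image of $r$ generates $\sC_\Gamma$ as a thick subcategory. We extend $r$ to ind-objects. The Yoneda lemma gives
\begin{equation}\label{eq:map}
\map(rM,rN)=(\Gamma\otimes yM)(N)
\end{equation}
for $M,N\in\sC$, and then for $N\in\Ind(\sC)$ by passing to colimits. For $\sC=\sC_0$ we obtain $\map(\un,r-)=\Gamma$ as lax monoidal functors.

By \cite[4.8.4.6]{Lur} one has $\sC_\Gamma=\sC\otimes_{\sC_0}(\sC_0)_\Gamma$. Hence, if $\sC$ is a commutative $\sC_0$-algebra, $\sC_\Gamma$ and $r$ are monoidal. A $\sC_0$-linear exact functor $G$ induces a functor $G_\Gamma$ with $G_\Gamma r=rG$. Linear transformations induce transformations, so linear adjunctions induce adjunctions.
\end{num}

The next lemma is the key point: this base change is compatible with \emph{all} right adjoints, linear or not.

\begin{lm}\label{lm:flat}
Let $G:\sC\to\sC'$ be $\sC_0$-linear and exact. Let $H$ and $H_\Gamma$ be the right adjoints of $G$ and $G_\Gamma$ on ind-objects. Then the exchange map $rH\to H_\Gamma r$ is invertible.
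\end{lm}
\begin{proof}
We evaluate at $N\in\Ind(\sC')$ and test against the generators $rM$, $M\in\sC$. We must show that
$$
\map(rM,rHN)\rightarrow\map(rGM,rGHN)\rightarrow\map(rGM,rN)
$$
is invertible. As $P(G)$ is linear, $P(G)(\Gamma\otimes yM)=\Gamma\otimes yGM$. By \eqref{eq:map}, the composite is therefore \eqref{eq:kan} for $F=\Gamma\otimes yM$.
\end{proof}

\begin{lm}\label{lm:factor}
Let $\sH$ be a presentable stable monoidal category and $\rho:\Ind(\sC_0)\to\sH$ a colimit preserving monoidal functor. Suppose that $\Gamma=\map(\un,\rho-)$ on $\sC_0$, as lax monoidal functors. Then $\rho=\bar\rho r$ for a colimit preserving monoidal functor $\bar\rho:\Ind((\sC_0)_\Gamma)\to\sH$ which induces the identity of $\Gamma(N)=\map(\un,rN)$ for $N\in\sC_0$.
\end{lm}
\begin{proof}
Let $\sH_0$ be the thick subcategory generated by $\rho(\sC_0)$. The right adjoint of the monoidal functor $P(\rho):P(\sC_0)\to P(\sH_0)$ sends the unit to the ring $\Gamma$. The counit is thus a map of rings $P(\rho)\Gamma\to\un$. Extension of scalars along it gives a monoidal functor from $\Gamma$-modules to $P(\sH_0)$, which sends $\Gamma\otimes yM$ to $y\rho M$. Restrict it to compact objects, take opposites and extend by colimits. The last assertion is the triangle identity for $P(\rho)$.
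\end{proof}

\subsection{The criterion}

\begin{thm}\label{thm:criterion}
Let $S$ be a scheme and $\Gamma:\DM(S)\to\Sp$ a colimit preserving lax monoidal functor. There exist a motivic category $\sD$ over $S$ and a morphism $r:\DM\to\sD$ with the following properties.
\begin{enumerate}
\item The objects $rM$, for $M$ constructible, are compact and generate.
\item $r$ commutes with $f^*$, $f_*$, $f_!$, $f^!$, $\otimes$, and with $\uHom(M,-)$ for $M$ constructible.
\item On $\DM(S)$ one has $\map(\un,r-)=\Gamma$ as lax monoidal functors. For $a:X\to S$, $M\in\DM^c(X)$ and $N\in\DM(X)$,
$$\map(rM,rN)=\Gamma\big(a_*\uHom(M,N)\big).$$
\item Properties (a)--(d) of \ref{num:DM} hold in $\sD$. More generally, $r$ preserves dualizing objects. Over quasi-excellent schemes, $\sD$ satisfies h-descent.
\item Let $r':\DM\to\sD'$ be a morphism of motivic categories which preserves compact objects and satisfies (2) and (3). Then $r'$ factors through a fully faithful morphism $\sD\to\sD'$. If $r'$ also satisfies (1), this is an equivalence.
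\end{enumerate}
\end{thm}
\begin{proof}
Take $\sC_0=\DM^c(S)$ and put
\begin{equation}\label{eq:D}
\sD(X)=\Ind\big(\DM^c(X)_\Gamma\big)=\DM(X)\otimes_{\DM(S)}\sD(S).
\end{equation}
This is a functor to presentable monoidal categories, $r$ is a monoidal transformation, and (1) holds. The functors $f^*$ and $M\otimes-$ are $\sC_0$-linear. By Lemma \ref{lm:flat}, $r$ commutes with $f_*$ and $\uHom(M,-)$. Together with \ref{num:CGamma} this gives (3). The functors $f_*$ of $\sD$ preserve colimits, since $f^*$ preserves compact objects.

We check the axioms of \ref{num:axioms}. For $f$ smooth, the projection formula makes $(f_\sharp,f^*)$ a linear adjunction on constructible motives. So $f^*$ has a left adjoint $f_\sharp$ on $\sD$, which commutes with $r$. Clearly $\sD(\varnothing)=0$ and $\un(1)$ is invertible. Each remaining axiom says that a transformation between colimit preserving functors, built from $f^*$, $f_\sharp$, $i_*$ and $\otimes$, is invertible. (For the cofiber sequence, base change first gives $j^*i_*=0$; this defines the map from the cofiber of $j_\sharp j^*\to1$ to $i_*i^*$.) On the generators, this transformation is the image under $r$ of the corresponding one for $\DM$. Hence it is invertible.

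For $f$ proper, $(f^*,f_*)$ is a linear adjunction on constructible motives, so the functor $f_*$ of $\sD$ is $(f_*)_\Gamma$. Compactifying, we see that every functor $f_!=\bar f_*j_\sharp$ of $\sD$ is induced by the linear functor $f_!$ of $\DM^c$. So $r$ commutes with $f_!$, and with $f^!$ by Lemma \ref{lm:flat}. This proves (2).

We turn to (4). Applying $r$ to (a) gives absolute purity for $\sD$. The compact objects of $\sD(X)$ form the thick subcategory generated by $r(\DM^c(X))$. Thus stability under an operation, and biduality, can be checked on that image, where they follow from (2). This gives (b), (c) and the assertion on dualizing objects.

By localization, (d) need only be checked when $f$ is a finite \'etale cover or is finite, faithfully flat and radicial \cite[2.3.9]{CD}. In $\DM$, the map $\un\to f_*\un$ is split by the trace in the first case and is invertible in the second. So any object $N$ of $\sD$ is a retract of $N\otimes f_*\un=f_*f^*N$, and $f^*$ is conservative. A separated $\QQ$-linear motivic category satisfies h-descent \cite[3.3.37]{CD}.

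For (5), Lemma \ref{lm:factor} gives $\sD(S)\to\sD'(S)$, and \eqref{eq:D} extends it to all $X$. The resulting functors commute with $f_\sharp$, as one checks on generators. They preserve compact objects. By (2) and (3) on both sides, they induce isomorphisms on the spectra $\map(rM,rN)$. Hence they are fully faithful, and essentially surjective if $r'$ satisfies (1).
\end{proof}

We denote by $u$ the right adjoint of $r$.

\begin{cor}\label{cor:ring}
Let $E$ be a ring spectrum over $S$, for instance one given by \cite[Prop.~1.4.10]{DM}. Let $\sD$ be attached to $\Gamma=\map(\un,E\otimes-)$. There is a ring $\BB$ in $\sD(S)$ with $u\BB=E$, and $\map(rM,\un)\to\map(M,E)$ is invertible for every dualizable $M$. If $S$ is the spectrum of a field, $\sD$ is the motivic category of $E$-modules.
\end{cor}
\begin{proof}
Apply Lemma \ref{lm:factor} to $\rho=E\otimes-:\DM(S)\to\Mod_E$, and let $\BB$ be the image of the unit under the right adjoint of $\bar\rho$. If $M$ is dualizable, $\bar\rho$ identifies $\map(rM,rN)$ with $\map(\un,E\otimes M^\vee\otimes N)=\map(\rho M,\rho N)$. Over a field this applies to all constructible $M$, so $\bar\rho$ is an equivalence. We conclude by \eqref{eq:D}.
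\end{proof}

\section{Syntomic coefficients}\label{sec:syn}

From now on $K$, $R$, $k$, $i$ and $j$ are as in the introduction, and $K_0=W(k)[1/p]$.

\subsection{The syntomic realization}

\begin{num}\label{num:input}
The following data are constructed in \cite[\S\S 3.2--3.5]{DM}.
\begin{itemize}
\item A $K_0$-algebra $\E_\rig$ in $\DM(k)$ representing rigid cohomology. It has a $\QQ_p$-algebra endomorphism $\Phi$, which induces $\phi/p^m$ in twist $m$. The equalizer of $\Phi$ and the identity is the absolute rigid spectrum $\E_\phi$. We put $\E_{\rig,K}=\E_\rig\otimes_{K_0}K$.
\item A map of $K$-algebras $\E_\FdR\to\E_\dR$ in $\DM(K)$, which represents $F^mR\Gamma_\dR\to R\Gamma_\dR$ in twist $m\geq0$.
\item A map of $K$-algebras $\spe:j_*\E_\dR\to i_*\E_{\rig,K}$ representing specialization.
\end{itemize}
Besser's cohomology is represented by the ring
\begin{equation}\label{eq:Esyn}
\E_\syn=i_*\E_\phi\times_{i_*\E_{\rig,K}}j_*\E_\FdR .
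\end{equation}
For singular varieties over $k$ or $K$, the symbols $R\Gamma_\rig$, $R\Gamma_\dR$ and $F^m$ refer to the cohomologies defined by these spectra. They satisfy h-descent.
\end{num}

\begin{num}\label{num:cosp}
By the K\"unneth formula, $\map(\un,-)$ gives monoidal equivalences $\Mod_{\E_\rig}\simeq\Der(K_0)$ and $\Mod_{\E_\dR}\simeq\Der(K)$ (see \cite[2.6.2]{CDW}, \cite[\S 17.2]{CD}). So the functors
$$
\rho_\rig=\map(\un,\E_\rig\otimes-),\qquad \rho_\dR=\map(\un,\E_\dR\otimes-)
$$
are monoidal, preserve colimits, and send constructible motives to perfect complexes. For $M\in\DM(R)$ put
$$
w(M)=\rho_\rig(i^*M)\otimes_{K_0}K,\qquad v(M)=\rho_\dR(j^*M).
$$
Write $(-)^*$ for the $K$-linear dual. For $M$ constructible, $\spe$ gives a monoidal transformation
$$
v(M)^*=\map(M,j_*\E_\dR)\rightarrow\map(M,i_*\E_{\rig,K})=w(M)^* .
$$
These complexes are perfect, so we may transpose and then extend by colimits. We get a monoidal transformation
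$$c:w\rightarrow v,$$
the \emph{cospecialization}.
\end{num}

\begin{num}\label{num:H}
Extension of scalars to $\E_{\rig,K}$ and to $\E_\dR$ defines colimit preserving monoidal functors $\alpha:\Mod_{\E_\phi}\to\Der(K)$ and $\beta:\Mod_{\E_\FdR}\to\Der(K)$. Let $\sH$ be the category of triples $(A,B,\gamma)$, where $A$ is an $\E_\phi$-module, $B$ is an $\E_\FdR$-module and $\gamma:\alpha A\to\beta B$ is any map. Colimits and tensor products in $\sH$ are computed componentwise, and
\begin{equation}\label{eq:mapH}
\map\big((A,B,\gamma),(A',B',\gamma')\big)=\map(A,A')\times_{\map_K(\alpha A,\beta B')}\map(B,B').
\end{equation}
We obtain a colimit preserving monoidal functor
$$
\rho:\DM(R)\rightarrow\sH,\qquad M\mapsto(\E_\phi\otimes i^*M,\ \E_\FdR\otimes j^*M,\ c_M).
$$
Put $\Gamma_\phi=\map(\un,\E_\phi\otimes-)=\fib(1-\Phi:\rho_\rig\to\rho_\rig)$ and $\Gamma_F=\map(\un,\E_\FdR\otimes-)$. Formula \eqref{eq:mapH} gives two isomorphisms of lax monoidal functors of $M$:
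\begin{align}
\Gamma(M):=\map(\un,\rho M)&=\Gamma_\phi(i^*M)\times_{v(M)}\Gamma_F(j^*M),\label{eq:Gamma}\\
\map(\rho M,\un)&=\map(i^*M,\E_\phi)\times_{w(M)^*}\map(j^*M,\E_\FdR).\label{eq:Besser}
\end{align}
By \eqref{eq:Esyn} and the definition of $c$, the second one is $\map(M,\E_\syn)$. Thus the right adjoint of $\rho$ sends $\un$ to the ring $\E_\syn$. The first one shows that $\Gamma$ preserves colimits and takes values in $\QQ_p$-linear complexes.
\end{num}

\begin{lm}\label{lm:finite}
Let $N$ be a constructible motive over $k$ (resp.\ $K$). Then $\Gamma_\phi(N)$ (resp.\ $\Gamma_F(N)$) is perfect over $\QQ_p$, and $\Gamma_\phi(N(m))$ (resp.\ $\Gamma_F(N(m))$) vanishes for $m\gg0$.
\end{lm}
\begin{proof}
It suffices to treat the generators $N=M(Y)^\vee(n)$, with $Y$ smooth and $n\geq0$. For $m\geq0$ we get the fiber of $1-\phi/p^{n+m}$ on $R\Gamma_\rig(Y)$, resp.\ $F^{n+m}R\Gamma_\dR(Y)$. Both assertions follow from the finiteness of these cohomologies over $\QQ_p$.
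\end{proof}

\subsection{Pure syntomic cohomology}

\begin{df}
The category $\sD$ of \emph{pure syntomic coefficients} is the motivic category attached to \eqref{eq:Gamma} by Theorem \ref{thm:criterion}. For an $R$-scheme $X$ we put
$$R\Gamma_\pur(X,m)=\map_{\sD(X)}(\un,\un(m))=\Gamma(a_*\un(m)).$$
\end{df}

As $\Gamma(\un)$ is a $\QQ_p$-algebra, $\sD$ is $\QQ_p$-linear. Theorem \ref{thmA}(1) is a case of Theorem \ref{thm:criterion}.

\begin{prop}\label{prop:basic}
Assertions (2), (3) and (5) of Theorem \ref{thmA} hold, and $\sD(X)$ is the category of $\E_\phi$-modules for every $k$-scheme $X$. Moreover, the ring spectrum $\E_\pur=u\un$ over $R$ satisfies
$$H^n_\pur(X,m)=\Hom(a_!a^!\un,\E_\pur(m)[n])$$
for every separated $R$-scheme $X$ of finite type.
\end{prop}
\begin{proof}
Let $X/R$ be of finite type and $M,N\in\DM^c(X)$. Then $a_*\uHom(M,N)$ is constructible, and its image under $\Gamma$ is perfect by Lemma \ref{lm:finite}. This gives (2).

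Lemma \ref{lm:factor} gives $\bar\rho:\sD(R)\to\sH$. Let $\BB$ be the image of $\un$ under its right adjoint. Then $u\BB=\E_\syn$ by \ref{num:H}. For $X$ smooth, $\map(\un,a^*\BB(m))=\map(rM(X),\BB(m))=\map(M(X),\E_\syn(m))$. This gives (3).

For $X$ proper, base change gives $i^*a_*\un=a_{k*}\un$ and $j^*a_*\un=a_{K*}\un$. By the projection formula, \eqref{eq:Gamma} then becomes
$$
R\Gamma_\pur(X,m)=R\Gamma_\rig(X_k)^{\phi=p^m}\times_{R\Gamma_\dR(X_K)}F^mR\Gamma_\dR(X_K),
$$
which is (5).

Since $j^*i_*=0$, we have $\Gamma i_*=\Gamma_\phi$. So the restriction of $\sD$ to $k$-schemes satisfies (1)--(3) of Theorem \ref{thm:criterion} for $\Gamma_\phi$. By point (5) of that theorem and Corollary \ref{cor:ring}, it is the category of $\E_\phi$-modules.

Finally, duality gives $(a_!a^!\un)^\vee=a_*\uHom(a^!\un,a^!\un)=a_*\un$. Hence $\map(a_!a^!\un,\E_\pur(m))=\Gamma(a_*\un(m))$.
\end{proof}

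In particular the regulators and Gysin morphisms of \cite[\S 2]{DM} exist for $H_\pur$, and are compatible with the map of rings $\E_\pur\to\E_\syn$. The next corollary describes the target of the regulator for a proper model with arbitrarily bad reduction. It should be compared with the Beilinson fiber square of \cite{AMMN}.

\begin{cor}
Let $X/R$ be proper with smooth generic fiber. Then $H^n_\pur(X,m)\simeq H^{n-1}_\dR(X_K)/F^m$ for $n<2m$, and there is an exact sequence
$$
0\to H^{2m-1}_\dR(X_K)/F^m\to H^{2m}_\pur(X,m)\to H^{2m}_\rig(X_k)^{\phi=p^m}\to H^{2m}_\dR(X_K)/F^m .
$$
\end{cor}
\begin{proof}
By \cite{dJ}, $X_k$ has a proper hypercover by smooth projective varieties. By h-descent and \cite{KM}, the Frobenius weights of $H^n_\rig(X_k)$ are at most $n$. So $1-\phi/p^m$ is bijective on this group for $n<2m$. Now apply Theorem \ref{thmA}(5) and the degeneration of the Hodge spectral sequence.
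\end{proof}

\begin{ex}
We have $R\Gamma_\pur(R,1)=K[-1]$ and $R\Gamma_\pur(k,0)=\QQ_p\oplus\QQ_p[-1]$. Absolute purity then gives $H^1_\pur(K,1)\simeq K\oplus\QQ_p$ and $H^2_\pur(K,1)\simeq\QQ_p$. These are the values of the Galois cohomology of $\QQ_p(1)$. In contrast, $R\Gamma_\syn(K,1)=0$.
\end{ex}

\subsection{The generic fiber}

We need the Hyodo--Kato isomorphism in a form compatible with $c$. The construction follows \cite{Ay1} and \cite{BGV}.

\begin{num}\label{num:rig}
Put $\chi=i^*j_*$. Let $\RigDA(K)$ be the compactly generated category of rigid analytic motives with rational coefficients. We use two results of Ayoub--Gallauer--Vezzani \cite[Th.~3.3.3 and \S\S 3.7--3.8]{AGV}; see also \cite[\S 1]{BGV}.
\begin{enumerate}
\item There are colimit preserving monoidal functors $\An:\DM(K)\to\RigDA(K)$ and $\xi:\DM(k)\to\RigDA(K)$, compatible with finite extensions of $K$. The right adjoint $\xi_*$ of $\xi$ preserves colimits, and $\chi\simeq\xi_*\An$ as lax monoidal functors.
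\item Each compact object of $\RigDA(K)$ belongs, after some finite extension $L/K$ with residue field $k_L$, to the thick subcategory generated by $\xi(\DM^c(k_L))$.
\end{enumerate}
\end{num}

\begin{num}
Let $\Lambda=\un\oplus\un(-1)[-1]$ be the free ring on $\un(-1)[-1]$. Over $K$, a map of rings $\Lambda\to\un$ is given by an element of $\Hom(\un,\un(1)[1])=K^\times\otimes\QQ$. Let $\sL=\un\otimes_\Lambda\un$, formed with the class of $p$ on the left and with the zero class on the right. The sequence of $\Lambda$-modules $\un(-1)[-1]\to\Lambda\to\un$ gives a fiber sequence
\begin{equation}\label{eq:N}
\un\rightarrow\sL\xrightarrow{N}\sL(-1).
\end{equation}
For $L\subset\bar K$ finite Galois over $K$, let $e_L:\Spec L\to\Spec K$ be the projection. Put
$$
\sA=\sL\otimes\colim_L e_{L*}\un,\qquad \psi(M)=\rho_\rig\chi(M\otimes\sA)\quad\text{for } M\in\DM(K).
$$
The complex $\psi(M)$ carries $\phi$, $N$ and an action of $G_K$. We write $\psi(M)^{G_K}$ for $\rho_\rig\chi(M\otimes\sL)$; its cohomology consists of the $G_K$-invariants in that of $\psi(M)$. For a $K$-variety $b:Y\to\Spec K$ we put $\psi(Y)=\psi(b_*\un)$.

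The ring $\rho_\dR(\sL)$ is a polynomial ring $K[t]$, so $\rho_\dR(\sA)=\bar K[t]$. Evaluating $c$ at $j_*(M\otimes\sA)$ and setting $t=0$, we get a lax monoidal transformation
$$
\iota:\psi(M)\rightarrow\rho_\dR(M)\otimes_K\bar K .
$$
\end{num}

\begin{prop}\label{prop:HK}
One has $\psi(\un)=K_0^\nr$, and $\iota$ induces an isomorphism
$$\psi(M)\otimes_{K_0^\nr}\bar K\simeq\rho_\dR(M)\otimes_K\bar K.$$
The formula of Theorem \ref{thmA}(6) holds, the map being induced by $\iota$.
\end{prop}
\begin{proof}
Let $\chi_L$ be the analogue of $\chi$ over $L$. The class of $p$ has nonzero valuation. So, by absolute purity, it induces an isomorphism $\Lambda\to\chi_L\un$. The terms of the bar construction defining $\sL$ are sums of Tate objects, so the projection formula gives $\chi_L\sL=\chi_L\un\otimes_\Lambda\un=\un$. By proper base change, $\chi(\sL\otimes e_{L*}\un)$ is the motive of $\Spec k_L$. Hence $\psi(\un)=K_0^\nr$.

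Put $\sA'=\An(\sA)$. A motive over $k_L$ is a summand of the pullback of its direct image over $k$. Thus \ref{num:rig}(2) shows that the objects $\xi(A)\otimes\sA'$, for $A\in\DM^c(k)$, generate the category of $\sA'$-modules. For $\sA'$-modules $P$ and $Q$, consider the map
$$
\xi_*P\otimes_{\xi_*\sA'}\xi_*Q\rightarrow\xi_*(P\otimes_{\sA'}Q).
$$
It is invertible for $P=\xi(A)\otimes\sA'$, because $A$ is dualizable. It is therefore invertible for all $P$. By \ref{num:rig}(1), $\psi$ is a monoidal functor to $\Der(K_0^\nr)$. A monoidal transformation between monoidal functors is invertible on dualizable objects, and these generate $\DM(K)$. This proves the isomorphism.

By \eqref{eq:N}, $\rho_\rig\chi(M)=[\psi(M)^{G_K}]^{N=0}$. By naturality of $c$, the map induced by $\iota$ on this complex is $c_{j_*M}$. It remains to apply \eqref{eq:Gamma} to $j_*b_*\un(m)$.
\end{proof}

\subsection{Comparison with Besser's cohomology}

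The unit of $\BB$ gives a map $\kappa_M:\map(rM,\un)\to\map(M,\E_\syn)$ for $M\in\DM^c(R)$. Theorem \ref{thmA}(4) is the case $M=M(X)$ of the following result.

\begin{thm}\label{thm:comparison}
Let $M\in\DM^c(R)$. The maps $\kappa_{M(-m)}$ are invertible for all $m\in\ZZ$ if and only if $c_M$ is invertible. These conditions hold if $M$ is dualizable, for example if $M$ is the motive of a smooth proper $R$-scheme.
\end{thm}
\begin{proof}
The map $\kappa_M$ is the map $\map(\un,\rho(M^\vee))\to\map(\rho M,\un)$ given by evaluation. By \eqref{eq:Gamma} and \eqref{eq:Besser} it has the form
$$
\Gamma_\phi\big(i^*(M^\vee)\big)\times_{v(M)^*}\Gamma_F\big((j^*M)^\vee\big)\longrightarrow
\Gamma_\phi\big((i^*M)^\vee\big)\times_{w(M)^*}\Gamma_F\big((j^*M)^\vee\big).
$$
Its three components are induced by the canonical map $\theta:i^*(M^\vee)\to(i^*M)^\vee$, the transpose $c_M^*$, and the identity.

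Replace $M$ by $M(-m)$ with $m\gg0$. The terms $\Gamma_\phi$ and $\Gamma_F$ vanish by Lemma \ref{lm:finite}, so $\kappa_{M(-m)}=c_{M(-m)}^*[-1]$. Since $c$ is monoidal, it is invertible on dualizable objects, in particular on $\un(-m)$. This proves that the condition on $c_M$ is necessary, and that it holds for $M$ dualizable.

Conversely, let $c_M$ be invertible. It is enough to prove that $\rho_\rig(\theta)$ is invertible. For $P\in\DM(K)$ consider the natural map
$$
\mu_P:\rho_\rig(i^*M\otimes\chi P)\rightarrow\rho_\rig\chi(j^*M\otimes P).
$$
For $P=\sA$ it is a map $\rho_\rig(i^*M)\otimes_{K_0}K_0^\nr\to\psi(j^*M)$. Extend scalars to $\bar K$ and compose with the isomorphism of Proposition \ref{prop:HK}. By naturality of $c$, the result is $c_M\otimes_K\bar K$. So $\mu_\sA$ is invertible. Taking $G_K$-invariants shows that $\mu_\sL$ is invertible, and \eqref{eq:N} then shows that $\mu_\un$ is invertible.

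By the localization sequence, the purity map $i^*M\otimes i^!\un\to i^!M$ thus becomes invertible under $\rho_\rig$. Biduality $M=(M^\vee)^\vee$ gives
$$i^!M=\uHom\big(i^*(M^\vee),i^!\un\big).$$
Under this identification, the purity map is adjoint to the evaluation pairing $i^*M\otimes i^*(M^\vee)\to\un$ tensored with $i^!\un$. As $i^!\un$ is invertible, this pairing becomes perfect under $\rho_\rig$. That is, $\rho_\rig(\theta)$ is invertible.
\end{proof}

This completes the proof of Theorem \ref{thmA}.

\section{Obstructions}\label{sec:obs}

\subsection{Besser's cohomology is not pure}

\begin{prop}
Let $\sD'$ be a motivic category over $R$ with $i^!\un\simeq\un(-1)[-2]$. The groups $H^{n,m}(X)=\Hom_{\sD'(X)}(\un,\un(m)[n])$ cannot be isomorphic to $H^n_\syn(X,m)$ for both of the smooth $R$-schemes $\Spec R$ and $\Spec K$.
\end{prop}
\begin{proof}
By \eqref{eq:Esyn}, $R\Gamma_\syn(R,1)=K[-1]$ and $R\Gamma_\syn(K,1)=0$. If the groups were isomorphic, the exact sequence
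$$H^{1,1}(K)\to H^{0,0}(k)\to H^{2,1}(R)$$
would give $H^{0,0}(k)=0$, hence $\sD'(k)=0$. Then $H^{1,1}(R)\simeq H^{1,1}(K)$ by localization. But the first group is $K$ and the second is zero.
\end{proof}

\subsection{Rigid syntomic modules}

\begin{thm}
In the motivic category of $\E_\syn$-modules, the objects $j_*\un$ and $i^!\un$ are not constructible, and there is no dualizing object over $\Spec R$. In particular, $i^!\un$ is not a twist of a shift of $\un$.
\end{thm}
\begin{proof}
By \eqref{eq:Esyn}, $j_*\un$ is the $\E_\syn$-algebra $j_*\E_\FdR$. Extend scalars along $i^*\E_\syn\to\E_\phi\to\E_\rig$ and put
$$
Q=\map\big(\un,\ i^*j_*\E_\FdR\otimes_{i^*\E_\syn}\E_\rig\big).
$$
Pullback and extension of scalars preserve compact objects. So if $j_*\un$ were constructible, $H^0(Q)$ would be a finite dimensional $\QQ_p$-algebra. We exhibit a transcendental element in it.

Let $b:i^*j_*\E_\FdR\to\E_{\rig,K}$ be the map induced by $\spe$. For $n\geq0$, the two maps of rings
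$$b\qquad\text{and}\qquad\E_\rig\xrightarrow{\Phi^n}\E_\rig\rightarrow\E_{\rig,K}$$
agree on $i^*\E_\syn$, because $\E_\phi$ equalizes $\Phi$ and the identity. They define a homomorphism of $\QQ_p$-algebras $\lambda_n:H^0(Q)\to K$.

The class $\dlog\in F^0H^1_\dR(\GG)$ defines a map $\tau:\un(1)\to i^*j_*\E_\FdR$. Its image $b(\tau)$ is the nonzero class $\dlog\in H^1_\rig(\GG)$. Let $z:\un\to\E_\rig(1)$ correspond to $1\in K_0$. It is an invertible class and $\Phi z=z/p$. Hence $\tau\otimes z\in H^0(Q)$ satisfies
$$\lambda_n(\tau\otimes z)=p^{-n}\,b(\tau)z,\qquad b(\tau)z\in K^\times.$$
These values are all distinct, so $\tau\otimes z$ is transcendental over $\QQ_p$. Thus $j_*\un$ is not constructible. Neither is $i^!\un$, by the sequence $i_*i^!\un\to\un\to j_*\un$.

If $\omega$ were dualizing, we would have $\uHom(\omega,\omega)=\un$. Then $\uHom(j_!j^*\omega,\omega)=j_*\un$ would be constructible.
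\end{proof}

\subsection{Arbitrary ring spectra}

\begin{num}\label{num:hodge}
Choose an embedding $K\subset\CC$. The Hodge realization (see \cite{Tub}) gives a homological functor $h$ from $\DM(K)$ to ind-objects of rational mixed Hodge structures, which commutes with filtered colimits. We use two standard properties. First, the Betti--de Rham comparison gives a natural isomorphism
$$h(N)\otimes_\QQ\CC\simeq H^0\rho_\dR(N)\otimes_K\CC.$$
Second, the induced map from $\Hom(\un,\un(1)[1])=K^\times\otimes\QQ$ to $\Ext^1(\QQ,\QQ(1))=\CC^\times\otimes\QQ$ is injective.

The rational motivic cohomology of $k$ vanishes in twist $1$. Hence, in $\DM(R)$,
$$\Hom(\un,j_!\un(1)[1])=\Hom(\un,\un(1)[1])=R^\times\otimes\QQ .$$
\end{num}

\begin{thm}\label{thm:nogo}
Let $E$ be a ring spectrum over $R$ with $\rho_\dR(j^*E)\neq0$, and let $F$ be a subfield of $\Hom(\un,E)$. Then the natural map
$$
R^\times\otimes_\ZZ F\rightarrow\Hom\big(\un,j_!j^*E(1)[1]\big)
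$$
is injective.

Suppose moreover that all the $E$-cohomology groups of $\Spec R$ and $\Spec K$ are finite dimensional over $F$. Then $\Hom(\un,i^*E(1))$ is infinite dimensional, and the $i^*E$-module $i^!E$ is not a twist of a shift of $i^*E$.
\end{thm}
\begin{proof}
Put $N=\un(1)\otimes_\QQ F$ and $N'=j^*E(1)$ in $\DM(K)$. Let $\eta:N\to N'$ be the map given by $F\subset\Hom(\un,E)$. The unit of $h(j^*E)$ is nonzero by hypothesis, and nonzero elements of $F$ act invertibly on $E$. So $h(\eta)$ is injective.

Let $x\in R^\times\otimes F=\Hom(\un,j_!N[1])$ be killed by $\eta$. Form the triangle
$$
j_!N\rightarrow M\rightarrow\un\xrightarrow{x}j_!N[1].
$$
Then $j_!\eta$ extends to a map $g:M\to j_!N'$. The functor $w$ of \ref{num:cosp} vanishes on the image of $j_!$. So there is an element $e\in H^0w(M)$ lifting $1\in H^0w(\un)$, and $w(g)e=0$. By naturality of $c$, the element $c(e)\in H^0v(M)$ lifts $1$ and is killed by $v(g)$.

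It follows from \ref{num:hodge} that the kernel of $h(j^*g):h(j^*M)\to h(N')$ is nonzero. This kernel meets $h(N)$ trivially, as $h(\eta)$ is injective. It therefore splits the extension
$$
0\rightarrow\QQ(1)\otimes_\QQ F\rightarrow h(j^*M)\rightarrow\QQ\rightarrow0 .
$$
Pushing out along the $\QQ$-linear forms on $F$ and using \ref{num:hodge} again, we get $x=0$.

The space $R^\times\otimes F$ has infinite dimension. The exact sequence
$$
\Hom(\un,i^*E(1))\rightarrow\Hom(\un,j_!j^*E(1)[1])\rightarrow\Hom(\un,E(1)[1])
$$
then shows that its first term has infinite dimension. On the other hand, the sequence $i_*i^!E\to E\to j_*j^*E$ shows that all the groups $\Hom(\un,i^!E(m)[n])$ are finite dimensional.
\end{proof}

This completes the proof of Theorem \ref{thmB}.

\begin{rem}
Theorem \ref{thm:nogo} applies to $\E_\syn$ with $F=\QQ_p$. So the extension of syntomic cohomology to non-smooth schemes by pulling back $\E_\syn$ is infinite dimensional already on the closed point. The theorem also applies to $\E_\pur$, which maps to $\E_\syn$. Hence $\sD$ is not the category of $\E_\pur$-modules: purity in $\sD$ says that $i^!\E_\pur\simeq\E_\phi(-1)[-2]$, whereas $i^*\E_\pur$ is much larger than $\E_\phi$.
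\end{rem}

\end{document}
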